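\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{On an elementary proof that singular time-periodic Hamiltonian systems have infinitely many homoclinic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent\textbf{Abstract:}
Costa and Tehrani proved that the system
$$
\ddot u+a(t)W'(u)=0\,,\quad t\in\R\,,
$$
with $a$ periodic and $W$ having a Strong-Force point singularity, has infinitely many geometrically distinct homoclinic solutions. We give a short proof under the same hypotheses. It follows a single trajectory of the gradient flow, and needs neither category theory nor a decomposition of Palais-Smale sequences.

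\medskip
\noindent\textbf{R\'esum\'e:}
Nous donnons une preuve courte du th\'eor\`eme de Costa et Tehrani sur la multiplicit\'e des solutions homoclines d'un syst\`eme hamiltonien singulier. Elle suit une seule trajectoire du flot de gradient et n'utilise ni la cat\'egorie ni la d\'ecomposition des suites de Palais-Smale.
\par}

\section*{Introduction}

A singularity of the potential gives topology to the space of paths of a mechanical system, and one expects this topology to produce many homoclinic orbits. The obstacle is a lack of compactness: a path defined on the whole line can break into pieces which drift apart in time. This paper gives an elementary treatment of both the topology and the compactness for the system
\begin{equation}\tag{$SHS$}
\ddot u+a(t)W'(u)=0\,,\quad t\in\R,\quad u(t)\in\R^N\setminus\{q\}\,,
\end{equation}
where $N\geq2$ and $q\neq0$. By a \emph{homoclinic solution} we mean a solution $u\not\equiv0$ such that $u(t)$ and $\dot u(t)$ tend to $0$ as $|t|\to\infty$. The hypotheses are those of Costa and Tehrani \cite{CT}:
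\begin{itemize}
\item[$(A)$] $a$ is continuous and $T$-periodic, and $0<a_0\leq a(t)\leq a_\infty$;
\item[$(H_1)$] $W\in C^2(\R^N\setminus\{q\},\R)$;
\item[$(H_2)$] $W(0)=0$, $W'(0)=0$, $W''(0)$ is negative definite, and $W(x)<0$ for $x\neq0$;
\item[$(H_3)$] $W(x)\to-\infty$ as $x\to q$, and $|\nabla U(x)|^2\leq-W(x)$ for $0<|x-q|\leq r$, for some $r>0$ and some $U\in C^1(\R^N\setminus\{q\},\R)$ with $|U(x)|\to\infty$ as $x\to q$;
\item[$(H_4)$] $|\nabla U_\infty(x)|^2\leq-W(x)$ for large $|x|$, for some function $U_\infty$, differentiable for large $|x|$, with $|U_\infty(x)|\to\infty$ as $|x|\to\infty$.
\end{itemize}
Condition $(H_3)$ is Gordon's Strong-Force condition \cite{Go}. As in \cite{CT}, two solutions are \emph{geometrically distinct} if they do not differ by a time shift in $T\Z$. The case $N=1$ has to be excluded, since for constant $a$ conservation of energy then rules out homoclinics.

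For constant $a$, Tanaka \cite{Ta} found one homoclinic by means of a minimax class of Bahri and Rabinowitz \cite{BR}. Multiplicity results based on the fundamental group of the configuration space are given in \cite{CD,CJ}, and Rabinowitz \cite{Ra} constructed multibump solutions of almost periodically forced planar systems. For a point singularity in dimension $N\geq3$ the fundamental group is trivial. That there are still infinitely many geometrically distinct homoclinics is the main theorem of \cite{CT}. Potentials with several maxima were later studied by Tehrani \cite{Te}.

The proof in \cite{CT}, the only one we know of, has two substantial ingredients. The first is that the path space has compact subsets of arbitrarily large Lusternik-Schnirelman category, which is derived from Serre's work on loop spaces through a homotopy equivalence. The second is a group of three results adapted from Coti Zelati and Rabinowitz \cite{CR}: the splitting of Palais-Smale sequences into bumps, the discreteness of the set of sums of shifted critical points, and a deformation theorem built on these two.

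We use neither ingredient. In Section 1 we observe that a path of bounded action can alternate only a bounded number of times between two opposite rays issuing from $q$. On the other hand, there is an explicit family of paths from which $k$ alternations cannot be removed by a deformation. This is checked in the Appendix, by computing the Brouwer degree of a map with a single zero. Hence some trajectory of the gradient flow stays above any given level. In Section 2 we suppose that there are only countably many homoclinics, and choose a small $\delta$ which differs from $\max_{[0,T]}|v|$ for every homoclinic $v$. Late in the flow, the maximum over a period cannot cross $\delta$. So nothing escapes to infinity, and the trajectory accumulates at a homoclinic of large action.

Several of these ideas have a history. Recovering compactness along slowly varying Palais-Smale sequences, when the critical set is small, goes back to Coti Zelati, Ekeland and S\'er\'e \cite{CES,Se}; see also Szulkin and Weth \cite{SW} for convergence of flow lines. The use of a gap in the set of connecting orbits is modelled on the global nondegeneracy conditions of Montecchiari, Nolasco and Terracini \cite{MNT} and Montecchiari and Rabinowitz \cite{MR}. Our family of paths is the $k$-fold concatenation of a family of Bahri-Rabinowitz type, and is a classical cycle in the loop space of a sphere \cite{BS}. Detecting it by ordered intersections is an elementary counterpart of Chen's iterated integrals \cite{Ch}. No result of these papers is needed below. We rely only on basic facts about $H^1(\R)$, Lipschitz differential equations and the Brouwer degree.

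\section{Existence of Palais-Smale paths at high levels}

Write $H^1=H^1(\R,\R^N)$ and $\|u\|^2=\int(|\dot u|^2+|u|^2)\,dt$; integrals without limits are over $\R$. On the open set $\Lambda=\{u\in H^1: u(t)\neq q\text{ for all }t\}$ we have the action
$$
I(u)=\int\Big(\frac12|\dot u|^2-a(t)W(u)\Big)dt\geq0\,.
$$
A \emph{Palais-Smale path} is a continuous map $s\mapsto u_s$ from $[0,\infty)$ to $\Lambda$ such that $I(u_s)$ is bounded and $\nabla I(u_s)\to0$ as $s\to\infty$. Our aim in this section is to prove:

\begin{theorem}\label{paths}
Under $(A)$ and $(H_1)$-$(H_4)$, for every $b>0$ there is a Palais-Smale path with $I(u_s)\geq b$ for all $s\geq0$.
\end{theorem}

We begin with standard facts. Every $u\in H^1$ satisfies $\|u\|_\infty\leq\|u\|$ and tends to $0$ at $\pm\infty$, uniformly for $u$ in a compact subset of $H^1$. A bounded sequence in $H^1$ has a subsequence converging weakly and locally uniformly. The functions near a given $u\in\Lambda$ take values in a fixed compact subset of $\R^N\setminus\{q\}$, on which $W''$ is bounded, $|W'(x)|\leq C|x|$ and $|W(x)|\leq C|x|^2$. So $I$ is finite and, by Taylor's formula, of class $C^1$, with
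\begin{equation}\label{grad}
\langle\nabla I(u),\phi\rangle=\int\big(\dot u\cdot\dot\phi-a(t)W'(u)\cdot\phi\big)\,dt\,.
\end{equation}
Let $K$ be the set of critical points of $I$. Each $v\in K$ solves $(SHS)$, so $\ddot v\in L^2$ and $\dot v\in H^1$. Thus the nonzero elements of $K$ are homoclinic solutions.

The first lemma is the usual consequence of the Strong-Force condition (cf.\ \cite{Go,CJ,CT}) for the sets $I^b=\{u\in\Lambda:I(u)\leq b\}$.

\begin{lemma}\label{sublevel}
For each $b>0$ there are $\rho,R,M>0$ such that
$$
\rho<|u(t)-q|<R\quad\text{and}\quad\|u\|^2\leq M\qquad\text{for all }u\in I^b,\ t\in\R\,.
$$
Moreover, $I^b$ is closed in $H^1$, and $\nabla I$ is Lipschitz and bounded on $I^b$.
\end{lemma}

\begin{proof}
For $u\in I^b$ we have $\sqrt{2a_0}\int\sqrt{-W(u)}\,|\dot u|\,dt\leq I(u)\leq b$. We may assume $r<|q|$. Since $u(-\infty)=0$, the path $u$ can enter the ball $|x-q|\leq r$ only through its boundary. Integrating $\frac{d}{dt}U(u)$ from the last time of entry and using $(H_3)$, we get
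$$
|U(u(t))|\leq\max_{|x-q|=r}|U(x)|+\frac{b}{\sqrt{2a_0}}\qquad\text{whenever }|u(t)-q|\leq r\,.
$$
This gives $\rho$. The same argument with $U_\infty$, outside a large ball, gives $R$. (There $U_\infty$ is locally Lipschitz, its gradient being locally bounded.)

On the compact shell $Q=\{\rho\leq|x-q|\leq R\}$, condition $(H_2)$ gives $-W(x)\geq c|x|^2$ for some $c>0$. Hence $\min(\frac12,a_0c)\|u\|^2\leq b$, which gives $M$. A limit of elements of $I^b$ takes values in $Q$, so it lies in $\Lambda$ and then in $I^b$. Finally, $W'$ is Lipschitz on $Q$. By \eqref{grad}, $\nabla I$ is Lipschitz, and so bounded, on the bounded set $I^b$.
\end{proof}

\begin{lemma}\label{flow}
The problem $\partial_s\eta=-\nabla I(\eta)$, $\eta(0,u)=u$, defines a continuous map $\eta:[0,\infty)\times\Lambda\to\Lambda$. Each trajectory $s\mapsto\eta(s,u)$ is a Palais-Smale path along which $I$ is nonincreasing.
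\end{lemma}

\begin{proof}
By Lemma \ref{sublevel}, $\nabla I$ is locally Lipschitz, so there is a continuous local flow. Put $p(s)=\|\nabla I(\eta(s,u))\|$. As $\frac{d}{ds}I(\eta(s,u))=-p(s)^2$, the trajectory stays in some $I^b$. This set is closed in $H^1$ and the speed is bounded on it, so the trajectory exists for all $s\geq0$. By the same lemma $p$ is Lipschitz. Since $\int_0^\infty p^2\,ds\leq I(u)$, it follows that $p(s)\to0$.
\end{proof}

Now fix a unit vector $e\perp q$. Let $E_k$ be the set of those $u\in\Lambda$ for which there are times $t_1<\dots<t_k$ and numbers $\lambda_i>0$ with
$$
u(t_i)=q+(-1)^i\lambda_i e\,,\qquad i=1,\dots,k\,.
$$
All the topology we need is in the next statement, which is proved in the Appendix.

\begin{proposition}\label{link}
For each $k\geq1$ there is a compact set $S_k\subset\Lambda$ such that $h(1,S_k)$ meets $E_k$ whenever $h:[0,1]\times S_k\to\Lambda$ is continuous and $h(0,u)=u$ for all $u\in S_k$.
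\end{proposition}

\begin{proof}[Proof of Theorem \ref{paths}]
Suppose $u\in E_k\cap I^b$, and put $y=u\cdot e$. The numbers $y(t_i)$ alternate in sign, and $|y(t_i)|=\lambda_i>\rho$. Thus $y$ vanishes in each interval $(t_i,t_{i+1})$, and
$$
(k-1)\rho^2\leq\int\Big|\frac{d}{dt}y^2\Big|\,dt\leq\int(y^2+\dot y^2)\,dt\leq M\,.
$$
We can therefore fix $k$ so large that $I>b$ on $E_k$. By Proposition \ref{link}, the compact sets
$$
\{u\in S_k: I(\eta(s,u))\geq b\}\,,\qquad s\geq0\,,
$$
are nonempty. They decrease as $s$ grows, so they have a common point $u$. Take $u_s=\eta(s,u)$.
\end{proof}

\section{Existence of infinitely many homoclinic solutions}

Palais-Smale sequences of $I$ need not be compact. Paths behave better, because the intermediate value theorem applies to them. We first identify their weak limits.

\begin{lemma}\label{weak}
Let $(u_s)$ be a Palais-Smale path, $s_n\to\infty$ and $j_n\in\Z$. Then a subsequence of $w_n=u_{s_n}(\cdot+j_nT)$ converges weakly and locally uniformly to some $v\in K$ (possibly $v=0$).
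\end{lemma}

\begin{proof}
Shifts in $T\Z$ are isometries of $H^1$ preserving $I$. So the $w_n$ lie in some $I^b$, and $\nabla I(w_n)\to0$. By Lemma \ref{sublevel}, a subsequence converges weakly and locally uniformly to some $v$ with $|v(t)-q|\geq\rho$ for all $t$. Passing to the limit in \eqref{grad} for compactly supported $\phi$ gives $\nabla I(v)=0$.
\end{proof}

\begin{theorem}\label{compact}
If $K$ is at most countable, then for every Palais-Smale path $(u_s)$ there are $s_n\to\infty$ and $v\in K$ with $\|u_{s_n}-v\|\to0$.
\end{theorem}

\begin{proof}
By $(H_1)$ and $(H_2)$ there are $\alpha>0$ and $\delta_0\in(0,|q|)$ such that
\begin{equation}\label{concave}
-\big(W'(x)-W'(y)\big)\cdot(x-y)\geq\alpha|x-y|^2\qquad\text{for }|x|,|y|\leq\delta_0\,.
\end{equation}
Put $m_j(u)=\max_{[jT,(j+1)T]}|u|$. Since $K$ is at most countable, we can choose
$$
\delta\in(0,\delta_0)\setminus m_0(K)\,.
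$$
There is an $s_0$ such that
\begin{equation}\label{barrier}
m_j(u_s)\neq\delta\qquad\text{for all }s\geq s_0\text{ and all }j\in\Z\,,
\end{equation}
for otherwise Lemma \ref{weak} would give $v\in K$ with $m_0(v)=\delta$. Choose an integer $J\geq1$ with $m_j(u_{s_0})<\delta$ for $|j|\geq J$. Each function $s\mapsto m_j(u_s)$ is continuous, so by \eqref{barrier} these inequalities persist for all $s\geq s_0$. Hence
\begin{equation}\label{tails}
|u_s(t)|<\delta\qquad\text{for }s\geq s_0,\ |t|\geq JT\,.
\end{equation}

By Lemma \ref{weak}, some sequence $w_n=u_{s_n}$ with $s_0\leq s_n\to\infty$ converges weakly and locally uniformly to a point $v\in K$. Put $z_n=w_n-v$. On $[-JT,JT]$ we have $z_n\to0$ uniformly. Outside this interval, \eqref{tails} allows us to apply \eqref{concave} to $w_n(t)$ and $v(t)$. Therefore
\begin{align*}
o(1)=\langle\nabla I(w_n)-\nabla I(v),z_n\rangle
&=\int\Big(|\dot z_n|^2-a(t)\big(W'(w_n)-W'(v)\big)\cdot z_n\Big)dt\\
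&\geq\int\big(|\dot z_n|^2+a_0\alpha|z_n|^2\big)\,dt-o(1)\,,
\end{align*}
and $\|z_n\|\to0$.
\end{proof}

The theorem of Costa and Tehrani follows at once.

\begin{theorem}\label{main}
Let $N\geq2$, and let $(A)$ and $(H_1)$-$(H_4)$ hold. Then $(SHS)$ has infinitely many geometrically distinct homoclinic solutions.
\end{theorem}

\begin{proof}
Otherwise $K$ consists of the shifts by $T\Z$ of finitely many functions. So $K$ is at most countable, and $I<b$ on $K$ for some $b>0$. Theorem \ref{paths} gives a Palais-Smale path on which $I\geq b$. By Theorem \ref{compact} it accumulates at some $v\in K$. Then $I(v)\geq b$, a contradiction.
\end{proof}

\begin{remark}
Countability served only to choose $\delta$. We have thus proved a sharper alternative: either $(SHS)$ has homoclinic solutions of arbitrarily large action, or for every $\delta\in(0,\delta_0)$ it has a homoclinic solution $v$ with $\max_{[0,T]}|v|=\delta$.
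\end{remark}

\section{Appendix}

It remains to prove Proposition \ref{link}. We use the homotopy invariance of the Brouwer degree \cite[Chapter 1]{De} in the following form. \emph{Let $\Omega\subset\R^d$ be bounded and open, and let $(s,z)\mapsto F_s(z)$ be a continuous map $[0,1]\times\overline\Omega\to\R^d$ with no zero on $[0,1]\times\partial\Omega$. If $F_0$ has exactly one zero, near which it is $C^1$ with invertible derivative, then $F_1$ has a zero in $\Omega$.}

\begin{proof}[Proof of Proposition \ref{link}]
\underline{Case $N=2$}. Let $S_k=\{g\}$, where $g\in\Lambda$ winds $k$ times around $q$. Then so does $h(1,g)$. By the intermediate value theorem, a continuous argument of $h(1,g)(t)-q$ takes in succession $2k$ values corresponding alternately to the two directions $\pm e$. Hence $h(1,g)\in E_k$.

\medskip
\noindent\underline{Case $N\geq3$}. Fix a unit vector $f$ orthogonal to $q$ and $e$. For a unit vector $\omega\in q^\perp$ define the loop
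$$
\gamma_\omega(t)=\begin{cases}
(1-\cos t)\,q+(\sin t)\,\omega\,,&0\leq t\leq\pi\,,\\
(1-\cos t)\,q+(\sin t)\,f\,,&\pi\leq t\leq2\pi\,,\\
0&\text{otherwise}\,.
\end{cases}
$$
It meets the hyperplane $q+q^\perp$ only twice: at $\gamma_\omega(\pi/2)=q+\omega$ and at $\gamma_\omega(3\pi/2)=q-f$. In particular it avoids $q$. For $x=(x_1,\dots,x_k)\in X=(q^\perp\setminus\{0\})^k$, we run through $k$ such loops in turn:
$$
g_x(t)=\sum_{j=1}^k\gamma_{x_j/|x_j|}(t-2\pi j)\,.
$$
The set $S_k=\{g_x:x\in X\}\subset\Lambda$ is compact, being a continuous image of a product of spheres.

Given $h$, define $F_s:X\times\R^k\to(\R^N)^k$ by
$$
F_s(x,t_1,\dots,t_k)=\Big(h(s,g_x)(t_i)-q-(-1)^i|x_i|\,e\Big)_{i=1,\dots,k}\,.
$$
This map is continuous in all its variables, and its domain and target both have dimension $kN$. A zero of $F_1$ with $t_1<\dots<t_k$ gives $h(1,g_x)\in E_k$, so it suffices to find such a zero.

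The image of $h$ is compact. It thus lies in some $I^b$, for which we take $\rho,R$ from Lemma \ref{sublevel}, and there is an $L$ such that its elements $w$ satisfy $|w(t)|<|q|$ for $|t|\geq L$. At a zero of $F_s$, the path $w=h(s,g_x)$ has $|w(t_i)-q|=|x_i|$, $|w(t_i)|\geq|q|$ and $w(t_i)\neq w(t_{i+1})$. So every zero with $t_1\leq\dots\leq t_k$ lies in the bounded open set
$$
\Omega=\{\,\rho<|x_i|<R\text{ for all }i,\quad -L<t_1<\dots<t_k<L\,\}\,.
$$
In particular, no $F_s$ vanishes on $\partial\Omega$.

Now consider a zero of $F_0$ with $t_1<\dots<t_k$. The path $g_x$ can meet the line $q+\R e$ only at the $k$ times $2\pi j+\pi/2$, $1\leq j\leq k$. This forces $t_i=2\pi i+\pi/2$. The equations then read $x_i/|x_i|=(-1)^i|x_i|e$, that is, $x_i=(-1)^ie$. So $F_0$ has exactly one zero in $\Omega$. Near it, the $i$-th component of $F_0$ is
$$
-(\cos t_i)\,q+(\sin t_i)\frac{x_i}{|x_i|}-(-1)^i|x_i|\,e\,.
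$$
This depends only on $(x_i,t_i)$, and its derivative at the zero is the isomorphism
$$
q^\perp\times\R\to\R^N\,,\qquad(\xi,\tau)\mapsto\xi-2(\xi\cdot e)\,e+\tau q\,.
$$
Hence $F_1$ has a zero in $\Omega$.
\end{proof}

\end{document}
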